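\documentclass[reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bin}{\mathrm{Bin}}

\title[General selection in structured populations]{General selection in structured populations: the $1/k$ law, universality and ergodicity}
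\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interacting $\Lambda$-Wright--Fisher processes describe two types in a population that is divided into demes. We fix an arbitrary frequency-dependent selection drift $d$, the same in all demes, and determine what can be achieved by choosing the geography, that is, the demes, their offspring laws and the migration rates. The answer is quantised. Let $\kappa$ be the largest $k$ such that $d(y_1)+\dots+d(y_k)\geq0$ whenever $y_1+\dots+y_k=1$. A type with initial frequency $p$ can be eliminated with probability arbitrarily close to one if and only if $p<1/\kappa$. For underdominance with unstable equilibrium $\theta$, the critical frequency is $1/\lfloor1/\theta\rfloor$. Furthermore, geography can produce every increasing fixation curve if and only if $d(x)+d(1-x)$ changes sign. Finally, unless $d$ is symmetric in the two types, the process with two-way mutation is ergodic in every geography if and only if one of the types satisfies the KPP condition. For diploid selection, this means that the dominance parameter lies between $1/3$ and $1$. The proofs match invariant $0/1$-polytopes with the colouring rules that a network of demes can realise.
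\end{abstract}

\bigskip{\footnotesize
\noindent{\slshape\bfseries MSC 2020.} Primary: 60K35, 92D15 \ Secondary: 60J25, 60J60, 06E30

\medskip
\noindent{\slshape\bfseries Keywords.} $\Lambda$-Wright--Fisher process, stepping stone model, frequency-dependent selection, fixation probability, underdominance, ergodicity, colouring rule}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s1}

{\bf Selection in subdivided populations.} Can the subdivision of a population change the outcome of selection? The question goes back to Wright~\cite{Wr31}. Suppose first that selection is genic, so that the frequency $x$ of the fitter type has drift $sx(1-x)$. Maruyama~\cite{Ma70} found that the fixation probability is then unaffected by migration that conserves the deme sizes. General networks can weaken or strengthen selection~\cite{LHN05}, and evolutionary graph theory has produced arbitrarily strong amplifiers~\cite{GGGLR17,PTCN18}.

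\smallskip

If selection depends on the type frequencies, structure can decide which type wins. The standard example is \emph{underdominance}, with drift $sx(1-x)(x-\theta)$. In a large well-mixed population a type then wins if it starts above $\theta$ and loses if it starts below. How subdivision moves this threshold is a central issue for Wright's shifting balance theory~\cite{La79,Sl81,BR93} and for the confinement of gene drives~\cite{MH12,LR16}. The available answers concern particular geographies, such as island models and small networks, or weak selection, on lattices~\cite{CDP13} and on general graphs~\cite{All17}.

\smallskip

{\bf Colouring rules.} Cordero, Hummel and Schertzer~\cite{CHS22} showed that in a single population every polynomial drift has a genealogical meaning. An ancestral line branches into several potential parents, and a \emph{colouring rule} turns their types into the type of the descendant. Among the questions left open in~\cite{CHS22} are the treatment of space and of mutation. Spatial duals of this kind were used for the majority rule in~\cite{EFP17}. Recently they have given well-posedness of Wright--Fisher SPDEs with measurable drift~\cite{KT26}, and the duality has been extended to several types~\cite{Hu26}. Long-term results that hold in general geographies and at every selection strength are classical for frequency-independent selection~\cite{SU86,DG14}. We know of no counterpart for general selection.

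\smallskip

In this article we fix a drift $d$, assume that it acts in every deme, and let everything else vary. We consider three questions.
\begin{enumerate}
\item[(Q1)] From which initial frequencies can geography force the loss, or the fixation, of a type?
\item[(Q2)] For which $d$ does geography have complete control over the fixation probability?
\item[(Q3)] For which $d$ is the process with mutation ergodic in every geography?
\end{enumerate}

The answer to (Q1) is a \emph{$1/k$ law}. There is a critical frequency, and it is always zero or a unit fraction. It equals $1/\kappa$, where $\kappa$ is the largest $k$ for which
\begin{equation}\label{eq:cover}
d(y_1)+\dots+d(y_k)\geq0\qquad\text{whenever } y_1,\dots,y_k\geq0,\quad y_1+\dots+y_k=1.
\end{equation}
Below $1/\kappa$, some finite network of Wright--Fisher demes eliminates the type with probability arbitrarily close to one. From $1/\kappa$ on, the type fixes with probability at least $1/\kappa$ in every such network. For instance, an underdominant allele with $\theta=0.34$ can be eliminated from frequency $0.49$, whereas one with $\theta=0.33$ cannot be eliminated from frequency $1/3$.

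\smallskip

The answer to (Q2) is that every increasing fixation curve can be approximated if and only if $d(x)+d(1-x)$ takes both signs. For (Q3) we exclude drifts that are symmetric in the two types. For all other drifts, ergodicity holds in every geography if and only if one of the types has its largest per-capita growth rate when it is rarest, in the sense that $d(x)/x$ or its mirror image is non-increasing. The positive half of this statement applies in particular to the stepping stone model on $\Z^D$.

\smallskip

{\bf Obstructions and constructions.} Each answer has two halves. For the first half we run several copies of the process together. If the local selection dynamics keeps the vector of their frequencies in a polytope with $0/1$ vertices, then migration and random reproduction can be coupled so that they do the same. This gives inequalities that are valid in every geography.

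For the second half we use the geography itself to build colouring rules. A small deme is nearly monomorphic and acts as a random bit, while a large deme applies selection to a weighted mean. For example, three small demes that feed a large one carry out the majority rule if $1/3<\theta<2/3$. The main point is that \emph{any} violation of~\eqref{eq:cover}, however slight, can be amplified until it yields a rule that suppresses a single dissenting parent with certainty.

\smallskip

Several ingredients come from other fields. The unit fractions reflect the infinite chains in Post's lattice of Boolean clones~\cite{Po41}. The recursion in Lemma~\ref{lem:recursion} is that of Baker and Pixley~\cite{BP75} and of Hirt and Maurer~\cite{HM00}; see~\cite{Coh13,KP20} for its circuit form. Amplification by iterating a gate goes back to~\cite{MS56}. The polytope behind the ergodic theorem expresses fractional subadditivity in the sense of~\cite{Fe09}, and Proposition~\ref{prop:katona} uses Katona's circle lemma~\cite{Ka72}. Circuits were embedded in population structures in~\cite{ICN15} to prove computational hardness.

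\bigskip

{\bf Outline.} Section~\ref{s2} introduces the model and states the results. Section~\ref{s3} proves the inequalities that hold in all geographies. Section~\ref{s4} shows how networks of demes realise and compose colouring rules. In Section~\ref{s5} we use these networks to prove that the inequalities are sharp.

\section{Summary of main results}\label{s2}

\textbf{Notation.} Let $[n]\coloneqq\{1,\dots,n\}$. We write $\zero$ and $\one$ for constant vectors and $e_\alpha$ for unit vectors. For $\sigma\in\{0,1\}^n$ we set $|\sigma|\coloneqq\sum_j\sigma_j$. Vectors are ordered coordinatewise, and $1/\infty\coloneqq0$.

Throughout, the drift $d:[0,1]\to\R$ of type $a$ is Lipschitz with constant $L\geq1$, and $d(0)=d(1)=0$. In particular, $|d(x)|\leq2Lx(1-x)$. The drift of the other type $A$ is
\[\bar d(x)\coloneqq-d(1-x).\]
We call $d$ \emph{type-symmetric} if $d=\bar d$.

\subsection{Interacting $\Lambda$-Wright--Fisher processes}

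\begin{definition}[Geography]
A \emph{geography} $\G$ consists of a finite or countable set $I$ of demes, migration rates $m_{ij}\geq0$, and finite measures $\Lambda_i$ on $[0,1]$, such that $\sum_jm_{ij}+\Lambda_i([0,1])$ is bounded in $i$. It is \emph{regular} if $I$ is finite, $(m_{ij})$ is irreducible, and $\Lambda_i=\gamma_i\delta_0$ with $\gamma_i>0$ for all $i$.
\end{definition}

Here $m_{ij}$ is the rate at which the population of $i$ is replaced by migrants from $j$, and $1/\gamma_i$ is the effective size of deme $i$. Given bounded mutation rates $u_i,v_i\geq0$, the type-$a$ frequencies $X=(X_i)_{i\in I}$ solve
\begin{equation}\label{eq:sde}
\dd X_i=\Big(\sum_jm_{ij}(X_j-X_i)+d(X_i)+u_i(1-X_i)-v_iX_i\Big)\dd t+\dd M_i,
\end{equation}
where
\begin{equation}\label{eq:noise}
\dd M_i=\sqrt{\Lambda_i(\{0\})X_i(1-X_i)}\dd W_i+\int_{(0,1]\times[0,1]}r\big(1_{\{w\leq X_i(t-)\}}-X_i(t-)\big)\tilde N_i(\dd t,\dd r,\dd w).
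\end{equation}
The $W_i$ are Brownian motions, the $\tilde N_i$ are compensated Poisson measures with intensity $\dd t\,r^{-2}\Lambda_i(\dd r)\dd w$, and all of them are independent. Well-posedness is recalled in Section~\ref{s3.1}. Unless stated otherwise, there is no mutation.

We write $\E_x$ if $X(0)=x\in[0,1]^I$, and $\E_p$ if $X(0)=p\one$. In a regular geography $X$ is almost surely absorbed in $\zero$ or $\one$, see Lemma~\ref{lem:abs}. The \emph{fixation curve} is
\[h_\G(p)\coloneqq\P_p(X\text{ is absorbed in }\one)=\lim_{t\to\infty}\E_p[X_i(t)].\]
Infima and suprema over $\G$ are taken over regular geographies.

\subsection{The $1/k$ law}

\begin{definition}[Covering number]
The \emph{covering number} $\kappa(d)\in\N\cup\{\infty\}$ is the supremum of all $k\in\N$ for which~\eqref{eq:cover} holds.
\end{definition}

Condition~\eqref{eq:cover} is trivial for $k=1$, and it holds for all $k\leq\kappa(d)$, because some of the $y_\alpha$ may vanish. It says that $k$ disjoint groups that make up the population do not shrink in total if each of them follows the drift $d$. The next result answers (Q1).

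\begin{theorem}[The $1/k$ law]\label{thm:law}
\leavevmode
\begin{enumerate}
\item Let $k\in\N$ with $k\leq\kappa(d)$. In every geography, and for all initial states with $x^1+\dots+x^k\geq\one$,
\[\sum_{\alpha=1}^k\E_{x^\alpha}[X_i(t)]\geq1,\qquad i\in I,\ t\geq0.\]
In particular, $\E_p[X_i(t)]\geq1/k$ for all $p\geq1/k$.
\item If $p<1/\kappa(d)$, then $\inf_\G h_\G(p)=0$.
\end{enumerate}
Consequently, for $p\in(0,1)$,
\[\inf_\G h_\G(p)=0\iff p<\frac1{\kappa(d)},\qquad\qquad\sup_\G h_\G(p)=1\iff p>1-\frac1{\kappa(\bar d)}.\]
\end{theorem}

The second equivalence is the first one with the types exchanged. Neither threshold changes if $d$ is multiplied by a positive constant.

\begin{corollary}[Underdominance]\label{cor:under}
Let $d(x)=sx(1-x)(x-\theta)$ with $s>0$ and $\theta\in(0,1)$. Then
\[\kappa(d)=\lfloor1/\theta\rfloor\qquad\text{and}\qquad\kappa(\bar d)=\lfloor1/(1-\theta)\rfloor.\]
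\end{corollary}

If $\theta<1/2$, type $a$ can therefore be fixed from any positive frequency. For $\theta=1/2$ the following complement shows, after an exchange of types, that a minority never does better than a neutral type. The same is then true for $\theta>1/2$.

\begin{proposition}\label{prop:katona}
Let $d$ be as in Corollary~\ref{cor:under} with $\theta\leq1/2$. In every geography, $\E_p[X_i(t)]\geq p$ for all $p\geq1/2$, $i\in I$ and $t\geq0$.
\end{proposition}

A single deme with $\gamma\to\infty$ has $h_\G(p)\to p$. Hence, for $1/3<\theta\leq1/2$ the worst case is known exactly: $\inf_\G h_\G(p)=p\,1_{\{p\geq1/2\}}$.

\subsection{Universality}

We call $d$ \emph{universal} if every continuous non-decreasing $h:[0,1]\to[0,1]$ with $h(0)=0$ and $h(1)=1$ is a uniform limit of fixation curves of regular geographies. The answer to (Q2) is as follows.

\begin{theorem}[Universality]\label{thm:universal}
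The drift $d$ is universal if and only if $d(x)+d(1-x)$ takes both positive and negative values.
\end{theorem}

\begin{remark}
If $d$ is a polynomial of degree at most $3$, then $d(x)+d(1-x)$ is a multiple of $x(1-x)$. Thus, diploid selection and two-player games are never universal. In degree $4$ there is a non-empty open set of universal drifts, containing $x(1-x)\big(x(1-x)-1/8\big)$. For such a drift, selection within demes puts no constraint on the fixation curve beyond monotonicity.
\end{remark}

\subsection{Ergodicity}

We now allow mutation and turn to (Q3). We say that $d$ is of \emph{KPP type} if $d(x)/x$ is non-increasing on $(0,1]$. The process is \emph{ergodic} if it converges in distribution to the same stationary law from every initial state.

\begin{theorem}[Ergodicity]\label{thm:ergodic}
\leavevmode
\begin{enumerate}
\item Let $d$ be of KPP type and $u_*\coloneqq\inf_iu_i$. In every geography,
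\begin{equation}\label{eq:ratio}
\E_\zero[X_i(t)]\geq(1-e^{-u_*t})\,\E_\one[X_i(t)],\qquad i\in I,\ t\geq0.
\end{equation}
Any two solutions of~\eqref{eq:sde} with the same noise satisfy $\E|X_i(t)-X_i'(t)|\leq e^{-u_*t}$. In particular, the process is ergodic if $u_*>0$.
\item Assume that $d$ is not type-symmetric and that neither $d$ nor $\bar d$ is of KPP type. Then there are a countable geography with $\Lambda_i=\gamma_i\delta_0$, $\gamma_i>0$, and mutation rates with $\inf_i(u_i\wedge v_i)>0$ for which~\eqref{eq:sde} has two distinct stationary laws.
\end{enumerate}
\end{theorem}

\begin{corollary}[Diploid selection]\label{cor:diploid}
Let $d(x)=sx(1-x)(\beta+(1-2\beta)x)$ with $s>0$ and dominance parameter $\beta\in\R$. The process is ergodic for all geographies and all mutation rates that are bounded away from zero if and only if $1/3\leq\beta\leq1$.
\end{corollary}

\begin{remark}
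Genic selection, the case treated in~\cite{SU86}, corresponds to $\beta=1/2$. The branching-coalescing moment dual of~\cite{GS18} is available for $1/2\leq\beta\leq2/3$. For $\beta>1$ heterozygotes are fittest, and a large well-mixed population has a globally stable polymorphism. Nevertheless, some geographies have two equilibria.
\end{remark}

\subsection{Open questions}

The inequalities above hold in all geographies. The networks that show their sharpness, however, have strongly asymmetric migration and demes of very different sizes. The following questions remain open.
\begin{enumerate}
\item What are the critical frequencies if migration is symmetric and all demes have the same size?
\item Does the conclusion of Proposition~\ref{prop:katona} hold for $p\geq1/k$ if $\theta\leq1/k$ and $k\geq3$? More generally, what is $\inf_\G h_\G(p)$ above the critical frequency?
\item Theorem~\ref{thm:ergodic} does not classify type-symmetric drifts. Is the right condition for them that $d(x)/x$ is non-increasing on $(0,1/2]$?
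\item Is there an explicit analogue of $\kappa$ for three or more types?
\end{enumerate}

\section{Invariant polytopes}\label{s3}

\subsection{Comparison and approximation}\label{s3.1}

We use the Yamada--Watanabe estimate in the following form. Let $Z,Z'$ be $[0,1]$-valued processes with bounded progressive drifts $b,b'$, whose martingale parts are given by~\eqref{eq:noise} with the same $W$ and $\tilde N$. Then
\begin{equation}\label{eq:yw}
\E(Z_t-Z'_t)^+\leq\E(Z_0-Z'_0)^++\int_0^t\E\big[(b_s-b'_s)1_{\{Z_s>Z'_s\}}\big]\dd s.
\end{equation}
The usual proof applies because jumps preserve the order of $Z$ and $Z'$, and the variance rate of $Z-Z'$ is at most $\Lambda([0,1])|Z-Z'|$; see~\cite[Sect.~2]{DL12} and~\cite{SS80}. Applying~\eqref{eq:yw} in every deme and using Gronwall's lemma gives pathwise uniqueness for~\eqref{eq:sde}. It also gives continuity in the initial state, and \emph{monotonicity}: ordered initial states lead to ordered solutions.

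\smallskip

For small $\delta>0$, set $f_\delta(x)\coloneqq x+\delta d(x)$. This is a non-decreasing map of $[0,1]$ to itself. Let $\Lambda_i^\delta$ be the image of $\Lambda_i$ under $r\mapsto r\vee\delta^{1/3}$. The measure $\delta r^{-2}\Lambda_i^\delta(\dd r)$ has mass at most $1$ for small $\delta$, and we complete it to a probability measure $\pi_i^\delta$ by an atom at $0$. Let $X^\delta$ be the Markov chain on $[0,1]^I$ whose transitions consist of the following four steps, each applied to all demes.
\begin{itemize}
\item[(S)] $x_i\to f_\delta(x_i)$.
\item[(U)] $x_i\to x_i+\delta u_i(1-x_i)-\delta v_ix_i$.
\item[(M)] $x_i\to x_i+\delta\sum_jm_{ij}(x_j-x_i)$.
\item[(R)] $x_i\to(1-r_i)x_i+r_iB_i$, where $r_i\sim\pi_i^\delta$ and $B_i\sim\mathrm{Ber}(x_i)$ are all independent.
\end{itemize}

\begin{lemma}\label{lem:scheme}
Equation~\eqref{eq:sde} has a pathwise unique strong solution. If $X^\delta(0)=x$, then $\E[X_i^\delta(\lfloor t/\delta\rfloor)]\to\E_x[X_i(t)]$ as $\delta\to0$.
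\end{lemma}

\begin{proof}
For a polynomial $F$ in one variable, the expression
\[r^{-2}\big(xF(x+r(1-x))+(1-x)F(x-rx)-F(x)\big)\]
is a polynomial in $(x,r)$ that equals $x(1-x)F''(x)/2$ at $r=0$. Hence, on polynomials in finitely many coordinates, the discrete generator of $X^\delta$ divided by $\delta$ converges uniformly to the generator of~\eqref{eq:sde}. The state space is compact. The rescaled chains are therefore tight, and every limit solves the martingale problem~\cite[Ch.~3--4]{EK86}. Such a limit is a weak solution~\cite{Ku11}, so that pathwise uniqueness gives strong existence and identifies the limit. The solution has no fixed discontinuities, and the claim follows.
\end{proof}

\subsection{The coupling}

A \emph{$0/1$-polytope} is the convex hull $K$ of a non-empty subset of $\{0,1\}^n$. We call $K$ \emph{stable} if $f_\delta$, applied coordinatewise, maps $K$ into itself for all small $\delta$. Given $n$ configurations $x^1,\dots,x^n\in[0,1]^I$, we write $\mathbf x_i\coloneqq(x_i^1,\dots,x_i^n)$.

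\begin{lemma}\label{lem:coupling}
Let $K$ be a $0/1$-polytope and assume that $\mathbf x_i\in K$ for all $i$. Steps \textup{(M)} and \textup{(R)} for the $n$ configurations can be coupled so that this property is preserved.
\end{lemma}

\begin{proof}
Step (M) replaces $\mathbf x_i$ by a convex combination of the $\mathbf x_j$. For (R), use the same $r_i$ in all configurations. Choose, independently for each $i$, a random vertex $\mathbf B_i$ of $K$ with mean $\mathbf x_i$. A triangulation of $K$ gives a measurable way to do so. Then $(1-r_i)\mathbf x_i+r_i\mathbf B_i\in K$. The vertices lie in $\{0,1\}^n$, so the $\alpha$-th coordinate of $\mathbf B_i$ is $\mathrm{Ber}(x_i^\alpha)$, as required.
\end{proof}

\begin{proposition}[Invariance]\label{prop:invariance}
Let $K$ be a stable $0/1$-polytope. In every geography without mutation, $\mathbf x_i\in K$ for all $i$ implies $(\E_{x^\alpha}[X_i(t)])_{\alpha\in[n]}\in K$ for all $i$ and $t$.
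\end{proposition}

\begin{proof}
By stability and Lemma~\ref{lem:coupling}, $n$ copies of $X^\delta$ can be coupled so that in each deme their frequencies stay in $K$. Take expectations and apply Lemma~\ref{lem:scheme}.
\end{proof}

Stability is a property of the drift alone. In particular, it does not depend on a choice among the many selection decompositions of $d$ in the sense of~\cite{CHS22}.

\subsection{Three polytopes}

For integers $0\leq j\leq n$, the set $\{y\in[0,1]^n:\sum_\alpha y_\alpha\geq j\}$ is a $0/1$-polytope. Indeed, a vertex has at most one fractional coordinate, and if it had one, the constraint on the sum could not be tight.

\begin{proof}[Proof of Theorem~\ref{thm:law}--(1)]
Let $K\coloneqq\{y\in[0,1]^k:\sum_\alpha y_\alpha\geq1\}$. For $y\in K$, choose $y'$ with $\zero\leq y'\leq y$ and $\sum_\alpha y'_\alpha=1$. By the monotonicity of $f_\delta$ and~\eqref{eq:cover},
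\[\sum_\alpha f_\delta(y_\alpha)\geq\sum_\alpha f_\delta(y'_\alpha)=1+\delta\sum_\alpha d(y'_\alpha)\geq1.\]
Thus $K$ is stable, and Proposition~\ref{prop:invariance} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:katona}]
By monotonicity we may assume that $p=1-\ell/n$ with integers $1\leq\ell\leq n/2$. For $\alpha\in\Z/n\Z$ consider the arc $J_\alpha\coloneqq\{\alpha,\dots,\alpha+\ell-1\}$. Let $\mathcal V$ be the set of $V\in\{0,1\}^n$ for which the arcs $J_\alpha$ with $V_\alpha=0$ intersect pairwise, and let $K$ be its convex hull. Katona's lemma~\cite{Ka72} states that a pairwise intersecting family of such arcs has at most $\ell$ members. Hence $\sum_\alpha y_\alpha\geq np$ on $K$. Moreover, $p\one\in K$, since it is the average over $j$ of the vectors $(1_{\{j\notin J_\alpha\}})_\alpha\in\mathcal V$.

The set $\mathcal V$ is closed under coordinatewise maxima. It is also closed under the coordinatewise majority of three vectors, because any two zeros of the majority are both zeros of one of the three. If the vectors are i.i.d.\ with mean $y$, the maximum of two has mean $(2y_\alpha-y_\alpha^2)_\alpha$ and the majority of three has mean $(3y_\alpha^2-2y_\alpha^3)_\alpha$. Since
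\[d(x)=\tfrac s2\big(3x^2-2x^3-x\big)+s\big(\tfrac12-\theta\big)\big(2x-x^2-x\big),\]
the image of $y\in K$ under $f_\delta$ is a convex combination of $y$ and these two means. Thus $K$ is stable. Apply Proposition~\ref{prop:invariance} with $x^\alpha=p\one$ for all $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}--(1)]
For integers $0\leq j\leq n$, set
\[K_j\coloneqq\Big\{(y_0,\dots,y_n)\in[0,1]^{n+1}:\ y_\alpha\leq y_0\text{ for all }\alpha\in[n],\ \sum_{\alpha=1}^ny_\alpha\geq jy_0\Big\}.\]
This is the convex hull of $\zero$ and $\{1\}\times\{y\in[0,1]^n:\sum_\alpha y_\alpha\geq j\}$, and hence a $0/1$-polytope. It is stable, because $f_\delta$ is non-decreasing and the KPP condition gives $f_\delta(y_\alpha)\geq y_\alpha f_\delta(y_0)/y_0$ whenever $0\leq y_\alpha\leq y_0$ and $y_0>0$.

Mutation improves the constraint. If $y\in K_j$ and $y'$ is its image under step (U) in deme $i$, then $y'_\alpha\leq y'_0$ and
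\[\sum_{\alpha=1}^ny'_\alpha-jy'_0\geq(n-j)\delta u_i\geq(n-j)\delta u_*y'_0.\]
Define $j_0\coloneqq0$ and $j_{\ell+1}\coloneqq j_\ell+\lfloor(n-j_\ell)\delta u_*\rfloor$. By induction, $1-j_\ell/n\leq(1-\delta u_*)^\ell+\ell/n$.

Start one copy of $X^\delta$ from $\one$ and $n$ copies from $\zero$. By Lemma~\ref{lem:coupling} they can be coupled so that, after $\ell$ transitions, their frequencies lie in $K_{j_\ell}$ in every deme. Taking expectations yields
\[\E_\zero[X_i^\delta(\ell)]\geq\frac{j_\ell}n\,\E_\one[X_i^\delta(\ell)].\]
Let $n\to\infty$, and then $\delta\to0$ with $\ell=\lfloor t/\delta\rfloor$. This proves~\eqref{eq:ratio}. Every solution lies between the solutions started from $\zero$ and $\one$, which gives the $L^1$ bound. The laws of these two solutions are monotone in time and converge to stationary laws. If $u_*>0$, the limits coincide.
\end{proof}

\section{From geographies to colouring rules}\label{s4}

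\subsection{Devices and realisable rules}

A \emph{rule} with $n$ inputs is a map $g:\{0,1\}^n\to[0,1]$. One may think of $g(\sigma)$ as the probability that a descendant has type $a$ when its potential parents have the types $\sigma$. The colouring rules of~\cite{CHS22} are permutation-invariant rules. We extend every function on $\{0,1\}^n$ to $[0,1]^n$ so that it is affine in each coordinate. Thus $g(z)$ is the mean of $g$ under independent $\mathrm{Ber}(z_j)$ inputs, and $|\partial_jg|\leq1$.

\begin{definition}[Device]
A \emph{device} consists of finitely many demes with $\Lambda_i=\gamma_i\delta_0$, $\gamma_i>0$, and of $n$ \emph{inputs}. The inputs are prescribed $[0,1]$-valued processes that send migrants in the same way as demes. Every deme must receive migrants from some input, directly or through other demes. The \emph{output} $Y$ is a fixed convex combination of the frequencies of the demes and inputs.
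\end{definition}

\begin{definition}[Realisable rule]\label{def:real}
A device \emph{realises $g$ with precision $\eps$ and delay $T$} if
\[\E|Y(t)-g(\sigma)|\leq\eps\]
for all constant inputs $\sigma\in\{0,1\}^n$, all initial states and all $t\geq T$. A rule is \emph{realisable} if this can be achieved for every $\eps>0$.
\end{definition}

To prove realisability it suffices to achieve $|\E[Y(T)]-g(\sigma)|\leq\eps$ at a single time $T$, for all $\sigma$ and all initial states. Indeed, averaging many independent copies of the device removes the variance, and the Markov property covers the times $t\geq T$.

Realisable rules are non-decreasing, with $g(\zero)=0$ and $g(\one)=1$. The projections $\sigma\mapsto\sigma_j$ are realisable by a device without demes. The set of realisable rules with $n$ inputs is closed and invariant under permutations of the inputs. It is convex, because devices can run side by side.

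\begin{lemma}[Absorption]\label{lem:abs}
\leavevmode
\begin{enumerate}
\item In a regular geography, $X$ is almost surely absorbed in $\zero$ or $\one$. The probability of absorption in $\one$ from $x$ is at most $C\sum_ix_i$, where $C$ depends only on $L$, a lower bound for the $\gamma_i$, and an upper bound for $\sum_{i,j}m_{ij}$.
\item A device whose inputs are all $0$ is absorbed in $\zero$ by time $t$ with a probability that tends to one as $t\to\infty$, uniformly in the initial state.
\end{enumerate}
The same statements hold with the types exchanged.
\end{lemma}

\begin{proof}
First let $d=0$. The moments of $X$ are then given by the structured coalescent~\cite{Sh80}. Lines jump from $i$ to $j$ at rate $m_{ij}$, each pair in deme $i$ merges at rate $\gamma_i$, and lines stop when they reach an input. Start with $N$ lines in every deme. While $\ell\geq2|I|$ lines are in the demes, mergers occur at rate at least $\ell^2\min_i\gamma_i/(4|I|)$. So the number of such lines at time $1/2$ is tight in $N$. Hence there is $c>0$, independent of $N$, such that with probability at least $c$ a single line is left at time $1$ in case (1), and all lines have reached the inputs by time $1$ in case (2). Apply the duality to $\prod_iX_i^N$ and $\prod_i(1-X_i)^N$ and let $N\to\infty$. This shows that the process is absorbed at time $1$ with probability at least $c$, from every initial state.

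For general $d$ we have $d(x)^2\leq L^2x(1-x)$. Girsanov's theorem and the Cauchy--Schwarz inequality then give the lower bound $c^2\exp(-L^2\sum_i1/\gamma_i)$. The Markov property yields the claims on absorption.

For the bound in (1), let $S\coloneqq\sum_iX_i$, $\gamma\leq\min_i\gamma_i$ and $M\geq\sum_{i,j}m_{ij}$. The drift of $S$ is at most $(M+L)S$, and its variance rate is at least $\gamma S/2$ while $S\leq1/2$. With $\lambda\coloneqq4(M+L)/\gamma$, the process $1-e^{-\lambda S}$ is therefore a supermartingale until $S$ reaches $1/2$. This level is reached with probability at most $\lambda S(0)/(1-e^{-\lambda/2})$.
\end{proof}

\subsection{Large and small demes}

For $\nu>L$, let $R_\nu:[0,1]\to[0,1]$ be the inverse of $x\mapsto x-d(x)/\nu$. Then $R_\nu(y)$ is the equilibrium of an infinite deme that receives migrants of frequency $y$ at rate $\nu$. The map $R_\nu$ is increasing and Lipschitz, $R_\nu(y)-y$ has the sign of $d(y)$, and
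\begin{equation}\label{eq:resolvent}
R_\nu(y)=y+d(y)/\nu+O(\nu^{-2}),\qquad\nu\to\infty.
\end{equation}

\begin{lemma}[Large demes]\label{lem:large}
If $g$ is realisable and $\nu>L$, then $\sigma\mapsto R_\nu(g(\sigma))$ is realisable.
\end{lemma}

\begin{proof}
Take a device for $g$ with precision $\eps$ and delay $T$. Add a deme $Z$ with $\gamma=\eps$ that receives migrants from the output $Y$ at rate $\nu$. Let $z\coloneqq R_\nu(g(\sigma))$, so that $\nu(g(\sigma)-z)+d(z)=0$. By It\^o's formula, for $t\geq T$,
\[\frac{\dd}{\dd t}\E(Z-z)^2\leq-2(\nu-L)\,\E(Z-z)^2+(2\nu+1)\eps.\]
Use $Z$ as the new output and choose $\eps$ small.
\end{proof}

Let $0<\mu\leq1/(4L)$. A \emph{small deme fed by $V$} is a deme with $\gamma=1/\mu$ that receives migrants at rate $\mu$ from an adapted $[0,1]$-valued process $V$. The next lemma says that it behaves like a bit that changes on the time scale $1/\mu$.

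\begin{lemma}[Small demes]\label{lem:small}
Fix a device and $T>0$. Assume that each input $Z_j$ is either constant equal to $0$ or a small deme, fed by an arbitrary $V_j$. Mutation at rates at most $\mu^2$ is allowed in all demes. Then the following holds as $\mu\to0$, with constants that depend only on $L$, $T$ and the device.
\begin{enumerate}
\item For a small deme, $\int_0^1\E[Z_j(1-Z_j)]\dd t=O(\mu)$, and for $t\geq1$,
\[\E[Z_j(1-Z_j)]=O(\mu^2),\qquad\frac{\dd}{\dd t}\E[Z_j]=\mu\big(\E[V_j]-\E[Z_j]\big)+O(\mu^2).\]
\item For $t\geq1$, let $\sigma(t)\in\{0,1\}^n$ be a vertex closest to $Z(t)$. Let $X^\circ$ be the device without mutation, restarted at time $t$ from the same state and with the same noise, but with constant inputs $\sigma(t)$. Then
\[\sum_j\E|Z_j(t+T)-\sigma_j(t)|+\sum_i\E|X_i(t+T)-X_i^\circ(t+T)|=O(\sqrt\mu).\]
\item If the device realises $g$ with precision $\eps$ and delay $T$, then for $t\geq T+1$,
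\[\E|Y(t)-g(Z(t))|\leq\eps+O(\sqrt\mu).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\coloneqq\E[Z_j(1-Z_j)]$. It\^o's formula gives
\[H'\leq2\mu+2LH-H/\mu\leq2\mu-H/(2\mu),\]
so that $H(t)\leq e^{-t/(2\mu)}+4\mu^2$. Together with $\E|d(Z_j)|\leq2LH$, this proves (1).

On $[t,t+T]$, the drift of $Z_j$ is $O(\mu)$ in $L^1$, and its martingale part has expected quadratic variation $\int_t^{t+T}H(s)\dd s/\mu=O(\mu)$. Moreover, $\E|Z_j(t)-\sigma_j(t)|\leq2H(t)$. Hence $\E|Z_j(s)-\sigma_j(t)|=O(\sqrt\mu)$ for all $s\in[t,t+T]$. Now (2) follows from~\eqref{eq:yw} and Gronwall's lemma. For (3), apply Definition~\ref{def:real} to $X^\circ$, conditionally on the past at the time of the restart, and use that $g$ is Lipschitz.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
Let $g_0$ be a realisable rule with $n$ inputs, and let $g_1,\dots,g_n$ be realisable rules with $N$ inputs. Then $\sigma\mapsto g_0(g_1(\sigma),\dots,g_n(\sigma))$ is realisable.
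\end{lemma}

\begin{proof}
Take disjoint devices for $g_0,\dots,g_n$ with precision $\eps$. Let the $j$-th input of the device for $g_0$ be a small deme $Z_j$, fed by the output of the device for $g_j$. For constant $\sigma$ and a deterministic initial state, the $Z_j$ are independent. Thus $\E[g_0(Z(t))]=g_0(\E[Z(t)])$. By Lemma~\ref{lem:small}--(1), $|\E[Z_j(t)]-g_j(\sigma)|\leq2\eps+O(\mu)$ for all large $t$, uniformly in the initial state. By Lemma~\ref{lem:small}--(3), the mean output then differs from $g_0(g_1(\sigma),\dots,g_n(\sigma))$ by at most $(2n+1)\eps+O(\sqrt\mu)$.
\end{proof}

\subsection{Closing the loop}

Let $g$ be a realisable rule with $n$ inputs. Consider the Markov chain on $\{0,1\}^n$ in which, in state $\sigma$, each coordinate is replaced at rate $1$ by a $\mathrm{Ber}(g(\sigma))$ variable. Its generator is
\[Q\psi(\sigma)=\sum_j\partial_j\psi(\sigma)\,(g(\sigma)-\sigma_j).\]
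Since $g$ is non-decreasing, the chain can reach $\one$ from $\sigma$ if $g(\sigma)>0$, and it decreases to $\zero$ if $g(\sigma)=0$. So it is absorbed in $\zero$ or $\one$. Let $\varphi_g(\sigma)$ be the probability of absorption in $\one$.

\begin{proposition}\label{prop:loop}
If $g$ is realisable, then $p\mapsto\varphi_g(p\one)$ is a uniform limit of fixation curves of regular geographies.
\end{proposition}

\begin{proof}
Fix $\eta>0$. Choose $S$ such that, from every state, the chain is absorbed by time $S$ with probability at least $1-\eta$. Choose $\eps\in(0,1)$ with $2nS\eps\leq\eta$, and a device for $g$ with precision $\eps$ and delay $T$. Let its inputs be small demes $Z_1,\dots,Z_n$, each fed by
\[V\coloneqq(1-\eps)Y+\eps\bar X,\]
where $\bar X$ is the average frequency of all demes, including the $Z_j$. Every $Z_j$ receives migrants from all demes, so this is a regular geography $\G$. We let $\mu\to0$. All error terms below are uniform in the initial frequency $p$.

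\smallskip

\emph{Step 1: the inputs follow the chain.} Let $\psi\coloneqq1_{\{\zero\}}$, $\psi_s\coloneqq e^{(S-s)Q}\psi$ and $t_0\coloneqq S/\mu$. The functions $\psi_s$ are affine in each coordinate, and the noises of the $Z_j$ are independent. So It\^o's formula has no second-order terms, and
\[\frac{\dd}{\dd t}\E[\psi_{\mu t}(Z)]=\mu\,\E\Big[\sum_j\partial_j\psi_{\mu t}(Z)(V-Z_j)-(Q\psi_{\mu t})(Z)\Big]+\sum_j\E[\partial_j\psi_{\mu t}(Z)\,d(Z_j)].\]
By Lemma~\ref{lem:small}--(1), the integral of this expression over $[0,T+1]$ is $O(\mu)$. For $t\geq T+1$, Lemma~\ref{lem:small}--(3) gives $\E|V-g(Z)|\leq2\eps+O(\sqrt\mu)$. The functions $\sum_j\partial_j\psi_s(z)(g(z)-z_j)$ and $(Q\psi_s)(z)$ are Lipschitz, uniformly in $s$, and agree on $\{0,1\}^n$. Their difference is therefore $O(\sum_jz_j(1-z_j))$. Hence the derivative is bounded in absolute value by $\mu(2n\eps+O(\sqrt\mu))$ for $t\geq T+1$. Integrating up to $t_0$, we obtain
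\[\E_p\Big[\prod_j(1-Z_j(t_0))\Big]\geq\psi_0(p\one)-\eta-o(1)\geq1-\varphi_g(p\one)-2\eta-o(1).\]
By Lemma~\ref{lem:small}--(1), the same lower bound holds for $\P_p(\sigma(t_0)=\zero)$.

\smallskip

\emph{Step 2: the population follows the inputs.} The constant $C$ of Lemma~\ref{lem:abs}--(1) for $\G$ can be chosen independently of $\mu$. By Lemma~\ref{lem:abs}--(2), there is $T'$ such that the device with inputs $\zero$ satisfies $\sum_i\E[X_i(T')]\leq\eta/C$ from every initial state. Lemma~\ref{lem:small}--(2), applied with $T'$, then gives
\[\E_p\Big[1_{\{\sigma(t_0)=\zero\}}\sum_{i\in I}X_i(t_0+T')\Big]\leq\eta/C+o(1),\]
where the sum is over all demes of $\G$. By the Markov property at time $t_0+T'$,
\[h_\G(p)\leq\P_p(\sigma(t_0)\neq\zero)+\eta+o(1)\leq\varphi_g(p\one)+3\eta+o(1).\]
Exchanging the types gives the matching lower bound.
\end{proof}

\section{Sharpness of the obstructions}\label{s5}

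\subsection{Suppressing a single dissenter}

For $n\geq2$, let $c_n$ be the minimum of $\frac1n\sum_\alpha g(e_\alpha)$ over all realisable rules with $n$ inputs. By averaging over permutations, there is a realisable rule $g_n$ with $g_n(e_\alpha)=c_n$ for all $\alpha\in[n]$. If $c_n=0$, then a single parent of type $a$ among $n$ never passes on its type. The following lemma turns this into a threshold at $1/(n-1)$.

\begin{lemma}\label{lem:recursion}
Let $k\geq1$ and assume that $c_{k+1}=0$. For every $N$ there is a realisable rule with $N$ inputs that vanishes on $\{\sigma:|\sigma|<N/k\}$.
\end{lemma}

\begin{proof}
We show by induction on $|\mathcal L|$ that for every subset $\mathcal L$ of $\{\sigma:|\sigma|<N/k\}$, some realisable rule vanishes on $\mathcal L$. If $|\mathcal L|\leq k$, the members of $\mathcal L$ have fewer than $N$ ones in total. They then have a common zero, and a projection will do.

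Otherwise, pick distinct $\sigma^1,\dots,\sigma^{k+1}\in\mathcal L$, and realisable rules $f_\alpha$ that vanish on $\mathcal L\setminus\{\sigma^\alpha\}$. At each point of $\mathcal L$, at most one $f_\alpha$ is non-zero. The extension of $g_{k+1}$ vanishes on the coordinate axes. Hence $g_{k+1}(f_1,\dots,f_{k+1})$ vanishes on $\mathcal L$, and it is realisable by Lemma~\ref{lem:subst}.
\end{proof}

\begin{proposition}\label{prop:amplify}
If $n>\kappa(d)$, then $c_n=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: $c_n<1/n$ for all $n>\kappa(d)$.} There is a probability vector $(y_\alpha)_{\alpha\in[n]}$ with $\sum_\alpha d(y_\alpha)<0$. The rule $g(\sigma)\coloneqq R_\nu(\sum_\alpha y_\alpha\sigma_\alpha)$ is realisable by Lemma~\ref{lem:large}. By~\eqref{eq:resolvent}, for large $\nu$,
\[\sum_\alpha g(e_\alpha)=1+\frac1\nu\sum_\alpha d(y_\alpha)+O(\nu^{-2})<1.\]

\emph{Step 2: $c_N=0$ for all large $N$.} Fix $n>\kappa(d)$ and let $G(y)\coloneqq g_n(y\one)$. Then $G(0)=0$ and $G'(0)=nc_n<1$. So the iterates $G^j$ tend to $0$ on some interval $[0,y_0]$ with $y_0>0$. By Lemma~\ref{lem:subst}, the rules $\sigma\mapsto G^j(|\sigma|/N)$ with $N$ inputs are realisable. Thus $c_N\leq G^j(1/N)\to0$ if $N\geq1/y_0$.

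\emph{Step 3: if $n>\kappa(d)$ and $c_{n+1}=0$, then $c_n=0$.} Let $g$ be the rule with $N$ inputs given by Lemma~\ref{lem:recursion} for $k=n$. The rule $g(g_n,\dots,g_n)$ has $n$ inputs and is realisable. Its value at each $e_\alpha$ is
\[g(c_n\one)\leq\P\big(\Bin(N,c_n)\geq N/n\big).\]
By Step 1 and the law of large numbers, this tends to $0$ as $N\to\infty$.

The claim follows from Steps 2 and 3 by downward induction.
\end{proof}

\subsection{Critical frequencies and universality}

\begin{proof}[Proof of Theorem~\ref{thm:law}--(2)]
Let $k\coloneqq\kappa(d)$, which is finite since $p<1/k$. By Proposition~\ref{prop:amplify} and Lemma~\ref{lem:recursion}, there is a realisable rule $g$ with $N$ inputs that vanishes on $\{|\sigma|<N/k\}$. From this set the chain with generator $Q$ can only decrease, so that $\varphi_g$ vanishes there as well. By Proposition~\ref{prop:loop},
\[\inf_\G h_\G(p)\leq\varphi_g(p\one)\leq\P\big(\Bin(N,p)\geq N/k\big)\xrightarrow[N\to\infty]{}0.\qedhere\]
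\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:under}]
Taking $y_\alpha=1/k$ shows that~\eqref{eq:cover} fails for $k>1/\theta$. If $k\leq1/\theta$, then for every probability vector $y$,
\[\frac1s\sum_\alpha d(y_\alpha)\geq\sum_\alpha y_\alpha(1-y_\alpha)\Big(y_\alpha-\frac1k\Big)=\frac1k\sum_{\alpha<\alpha'}(y_\alpha-y_{\alpha'})^2(1-y_\alpha-y_{\alpha'})\geq0.\]
Finally, $\bar d$ is obtained from $d$ by replacing $\theta$ with $1-\theta$.
\end{proof}

If $d(x)+d(1-x)<0$ for some $x$, then $\kappa(d)=1$. Proposition~\ref{prop:amplify} gives $c_2=0$, which means that $\sigma_1\wedge\sigma_2$ is realisable. Exchanging the types, we obtain
\begin{equation}\label{eq:or}
d(x)+d(1-x)>0\text{ for some }x\quad\Longrightarrow\quad\sigma_1\vee\sigma_2\text{ is realisable}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
If $d(x)+d(1-x)\geq0$ for all $x$, then $h_\G(1/2)\geq1/2$ for every $\G$ by Theorem~\ref{thm:law}--(1). So $d$ is not universal. The opposite sign is treated by exchanging the types.

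Assume now that both signs occur. Then $\wedge$ and $\vee$ are realisable. By Lemma~\ref{lem:subst}, so is every non-constant, non-decreasing Boolean function. A non-decreasing rule $g$ with $g(\zero)=0$ and $g(\one)=1$ is a convex combination of such functions, because $g=\int_0^11_{\{g>t\}}\dd t$. Hence all these rules are realisable.

It suffices to approximate polynomials $h$ with $h(0)=0$, $h(1)=1$ and $h'>0$ on $[0,1]$. Set $\Delta_j\coloneqq h(j/n)-h((j-1)/n)$. Define $q_0\coloneqq0$, $q_n\coloneqq1$, and
\[\frac{q_j}{1-q_j}\coloneqq\frac{j\Delta_j}{(n-j)\Delta_{j+1}},\qquad1\leq j\leq n-1.\]
The increments of $\log(j/(n-j))$ are at least $1/n$, whereas the second differences of $\log\Delta_j$ are $O(n^{-2})$. So $(q_j)$ is increasing for large $n$, and $g(\sigma)\coloneqq q_{|\sigma|}$ is realisable. Under $Q$, the count $|\sigma|=j$ increases at rate $(n-j)q_j$ and decreases at rate $j(1-q_j)$. By the choice of $q_j$, the function $h(|\sigma|/n)$ is harmonic, and hence it equals $\varphi_g(\sigma)$. Thus $\varphi_g(p\one)$ is the $n$-th Bernstein polynomial of $h$, which converges uniformly to $h$. Proposition~\ref{prop:loop} completes the proof.
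\end{proof}

\subsection{Two stationary laws}

\begin{lemma}[A bistable rule]\label{lem:bistable}
Assume that $d(x)+d(1-x)>0$ for some $x$, and that $d$ is not of KPP type. Then there are a realisable rule $g$ with $n+1$ inputs and $0<x_-<x_+<1$ such that $P(y)\coloneqq g(y,\dots,y,0)$ satisfies $P(x_-)<x_-$ and $P(x_+)>x_+$.
\end{lemma}

\begin{proof}
Let $U(y)\coloneqq1-(1-y)^2$. By~\eqref{eq:or} and Lemma~\ref{lem:subst}, composition with $U$ preserves realisability. We first find a continuous map $G$ with $G(x_-)<x_-$ and $G(x_+)>x_+$. There are three cases.

(i) \emph{$d\geq0$.} Choose $0<x_-<x_+$ with $d(x_-)/x_-<d(x_+)/x_+$. Then $d(x_+)>0$, so $x_+<1$. By~\eqref{eq:resolvent}, for large $\nu$ there is $\lambda\in(0,1)$ with
\[1\leq R_\nu(x_-)/x_-<1/\lambda<R_\nu(x_+)/x_+.\]
Take $G\coloneqq\lambda R_\nu$.

(ii) \emph{$d(x_-)<0\leq d(x_+)$ for some $x_-<x_+<1$.} Take $G\coloneqq(1-\eta)R_\nu+\eta U$ with $\eta>0$ small.

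(iii) \emph{$d<0$ on $[x_-,1)$ for some $x_-\in(0,1)$.} The iterates $R_\nu^j(U(x_-))$ decrease to a zero of $d$, which is smaller than $x_-$. So $G\coloneqq R_\nu^j\circ U$ satisfies $G(x_-)<x_-$ for large $j$. Since $1-G(y)=O((1-y)^2)$, we have $G(x_+)>x_+$ for $x_+$ close to $1$.

For $\sigma\in\{0,1\}^n$, set $g(\sigma,\sigma_{n+1})\coloneqq G(|\sigma|/n)+(1-G(1))\sigma_{n+1}$. In each case this rule is realisable, by convexity and Lemmas~\ref{lem:large} and~\ref{lem:subst}. The function $P$ is the $n$-th Bernstein polynomial of $G$, and the claim holds for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}--(2)]
After exchanging the types if necessary, Lemma~\ref{lem:bistable} applies. The function $P$ is non-decreasing. Choose $\eps>0$ with
\[P(x_-+\eps)+2\eps\leq x_-\qquad\text{and}\qquad P(x_+-\eps)-2\eps\geq x_+,\]
and a device that realises $g$ with precision $\eps$.

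Place a copy of the device at each vertex of the infinite rooted $n$-ary tree. For $j\in[n]$, let its $j$-th input be a small deme fed by the output of the $j$-th child. Let its last input be the constant $0$. Immigration from this input is a mutation term from $a$ to $A$. Finally, add mutation at rate $\mu^2$ in both directions in all demes. This defines a geography with bounded rates and $u_i\wedge v_i\geq\mu^2$. Fix $\mu$ so small that the error term in Lemma~\ref{lem:small}--(3) is at most $\eps$, and that the error term for the derivative in Lemma~\ref{lem:small}--(1) is at most $\mu\eps$.

Cut the tree after $\ell$ generations, feed the small demes of the last generation by the constant $1$, and start from $\one$. We claim that the output $Y$ at the root satisfies $\E[Y(t)]\geq x_+$ for all $t$. We use induction on $\ell$. The feeds of the root's small demes are i.i.d. Their means are at least $x_+$ at all times, trivially for $\ell=1$ and by the induction hypothesis otherwise. So the $Z_j$ are i.i.d., and Lemma~\ref{lem:small}--(1) gives $\liminf_{t\to\infty}\E[Z_j(t)]\geq x_+-\eps$. By Lemma~\ref{lem:small}--(3),
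\[\liminf_{t\to\infty}\E[Y(t)]\geq P(x_+-\eps)-2\eps\geq x_+.\]
The process is monotone and starts from its maximal state. Hence $\E[Y(t)]$ is non-increasing in $t$, and the claim follows.

Couple the truncated and the infinite system by the same noise. Let $D_j(t)$ be the largest $L^1$ distance between corresponding demes of generation $j$. By~\eqref{eq:yw}, $D_j(t)\leq C\int_0^t(D_j+D_{j+1})\dd s$ for $j<\ell$, with $D_\ell\coloneqq1$ and $C$ independent of $\ell$. Thus $D_0(t)\leq e^{Ct}(Ct)^\ell/\ell!\to0$ as $\ell\to\infty$. In the infinite system we obtain $\E_\one[Y(t)]\geq x_+$ for all $t$. In the same way, $\E_\zero[Y(t)]\leq x_-$. The stationary laws reached from $\one$ and from $\zero$ are therefore distinct.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:diploid}]
We have $d(x)+d(1-x)=sx(1-x)$, so $d$ is not type-symmetric. A drift of KPP type is non-negative, and $\bar d(1/2)<0$, so $\bar d$ is not of KPP type. The derivative of $d(x)/x$ is affine in $x$. It equals $s(1-3\beta)$ at $0$ and $s(\beta-1)$ at $1$. Hence $d$ is of KPP type if and only if $1/3\leq\beta\leq1$, and Theorem~\ref{thm:ergodic} applies.
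\end{proof}

\end{document}
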